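\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}

\title[Rigid envelopes and $L^2$-rigidity]{Closable derivations, rigid envelopes and joins of $L^2$-rigid von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider subalgebras on which the quantum Markov semi-group of a closable derivation converges uniformly. For a derivation into a mixing bimodule we show that every diffuse subalgebra of this kind lies in a largest one, whose orthogonal complement embeds into the bimodule. No dilation of the semi-group is needed and there is no condition on the domain. It follows that two subalgebras which are $L^2$-rigid in the sense of Peterson and have diffuse intersection generate an $L^2$-rigid subalgebra. This settles a conjecture of de Santiago, Hayes, Hoff and Sinclair. We also show that the statement fails for a formally stronger variant of $L^2$-rigidity.
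\end{abstract}

\maketitle

\section{Introduction}

This paper determines how the rigid subalgebras of a quantum Markov semi-group interact with each other. A closable real derivation $\delta$ on a tracial von Neumann algebra $N$ gives a semi-group $\Phi_t=\exp(-t\delta^\ast\overline{\delta})$ of trace preserving unital completely positive maps \cite{Sauvageot}, \cite{DaviesLindsay}. A von Neumann subalgebra is called \emph{$\delta$-rigid} if $\Phi_t\to\id$ uniformly in $\Vert\cdot\Vert_2$ on its unit ball as $t\to0$.

Peterson \cite{Peterson} brought these semi-groups into Popa's deformation/rigidity theory. He called an inclusion $Q\subseteq M$ \emph{$L^2$-rigid} if $Q$ is $\delta$-rigid for every closable real derivation $\delta$ from a tracial $N\supseteq M$ into a multiple of the coarse bimodule of $N$. This is a von Neumann algebraic counterpart of the vanishing of the first $\ell^2$-Betti number. He showed that a non-amenable II$_1$ factor is $L^2$-rigid if it has property (T), has property Gamma or is not prime, and that rigidity passes from a diffuse subalgebra to its normalizer.

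\vspace{0.3cm}

For groups there is a more flexible permanence property: two subgroups with vanishing first $\ell^2$-Betti number and infinite intersection generate another such subgroup \cite{PetersonThom}. The microstates analogue was proved by Jung \cite{Jung} and Hayes \cite{Hayes}. De Santiago, Hayes, Hoff and Sinclair \cite{dSHHS} proved the analogue for s-malleable deformations $\alpha_t\in\mathrm{Aut}(\widetilde N)$ for which $L^2(\widetilde N)\ominus L^2(N)$ is mixing. They showed that in that setting every diffuse rigid subalgebra is contained in a largest one, its \emph{rigid envelope}. They conjectured that likewise $Q_1\vee Q_2\subseteq M$ is $L^2$-rigid whenever $Q_1,Q_2\subseteq M$ are $L^2$-rigid and $Q_1\cap Q_2$ is diffuse.

Through the Gaussian construction their theorem covers derivations that come from group cocycles. A general derivation has Dabrowski's free dilation \cite{Dabrowski}, \cite{DabrowskiIoana}, but to our knowledge this dilation is not known to satisfy the hypotheses of \cite{dSHHS}. The obstacle to a direct approach is that nothing relates a rigid subalgebra to the domain of $\delta$. The estimates of \cite{Peterson} replace $\delta$ by approximate derivations, and their errors accumulate along long words in $Q_1$ and $Q_2$.

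\vspace{0.3cm}

Our first result turns uniform convergence into an exact identity. In Theorems A and B, $\delta$ is a closed real derivation from $N$ into a mixing bimodule $\cH$ with involution $\xi\mapsto\xi^\ast$.

\vspace{0.3cm}

\noindent{\bf Theorem A.} A diffuse von Neumann subalgebra $Q\subseteq N$ is $\delta$-rigid if and only if for every $\varepsilon>0$ there are $x\in N$ and $\xi\in\cH$ with $\Vert x\Vert\leq2$ and $\Vert x-1\Vert_2\leq\varepsilon$, such that $x^\ast Qx$ lies in the domain of $\delta$ and
\[
\delta(x^\ast ax)=\xi^\ast ax+x^\ast a\xi,\qquad a\in Q.
\]

\vspace{0.3cm}

We call $(x,\xi)$ a \emph{frame} for $Q$. It plays the role of a fixed point for an affine action. An infinite group whose linear action is mixing has at most one fixed point. Correspondingly, we show that all frames for a diffuse algebra are compatible with each other. This gives the following.

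\vspace{0.3cm}

\noindent{\bf Theorem B.} Every diffuse $\delta$-rigid von Neumann subalgebra of $N$ is contained in a largest $\delta$-rigid von Neumann subalgebra $P$. The $P$-$P$ bimodule $L^2(N)\ominus L^2(P)$ is contained in $\cH$.

\vspace{0.3cm}

Multiples of the coarse bimodule are mixing, so the conjecture follows. It holds for families of any size.

\vspace{0.3cm}

\noindent{\bf Theorem C.} Let $Q_i\subseteq M$, $i\in I$, be $L^2$-rigid. Suppose that the graph on $I$ which joins $i$ and $j$ when $Q_i\cap Q_j$ is diffuse is connected. Then $\bigvee_iQ_i\subseteq M$ is $L^2$-rigid.

\vspace{0.3cm}

For instance, the von Neumann algebra of $n\geq2$ variables with finite free Fisher information is never generated by two property (T) subfactors with diffuse intersection.

We add two comments on the scope of Theorem C. First, a formally stronger variant of Peterson's definition is also in use \cite{PetersonSinclair}, in which the bimodule is only required to be coarse over $M$. We show that for group von Neumann algebras this variant forces property (T), and that the conjecture is false if it is read in this way. Second, \cite{dSHHS} also considers a version of the conjecture for increasing unions of $L^2$-rigid algebras. That version implies the Peterson--Thom conjecture, now a theorem by \cite{HayesPT}, \cite{BelinschiCapitaine}, \cite{BordenaveCollins}. We obtain it for algebras without amenable direct summand, but we do not prove it in general.

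\vspace{0.3cm}

Section \ref{Sect=Prelim} collects preliminaries. In Section \ref{Sect=Frames} we construct frames (Theorem A). In Section \ref{Sect=Envelope} we compare them and build the rigid envelope (Theorem B). Section \ref{Sect=Rigidity} contains Theorem C, the results announced in the two comments, and examples.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{Conventions and notation}
We fix a von Neumann algebra $N$ with a faithful normal tracial state $\tau$. In Sections \ref{Sect=Prelim}--\ref{Sect=Envelope} a {\bf subalgebra} is a non-zero von Neumann subalgebra whose unit may be smaller than $1$. Elsewhere subalgebras are unital unless they are written as corners. We write $\cU(Q)$ for the unitary group of $Q$ and $(Q)_1$ for its unit ball. If $Q$ is diffuse then $\cU(Q)$ contains a sequence tending weakly to $0$. Bimodules are normal Hilbert bimodules. We fix a free ultrafilter $\omega$ on $\mathbb N$, and $\lim_\omega$ always denotes a weak limit.

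\subsection{Averaging and mixing bimodules}\label{Sect=Average}
Let $Q$ be a subalgebra with unit $e$ and let $\cK$ be an $N$-$N$ bimodule. For $\zeta\in\cK$ the closed convex hull of $\{u\zeta u^\ast\mid u\in\cU(Q)\}$ contains the orthogonal projection of $e\zeta e$ onto the $Q$-central vectors of $e\cK e$. For $y\in N\subseteq L^2(N)$ this vector is
\[
E_{Q'}(y):=E_{Q'\cap eNe}(eye).
\]
Passing to a direct sum, we may average two vectors with the same convex combinations.

\begin{dfn}
An $N$-$N$ bimodule $\cH$ is {\bf mixing} \cite{PetersonSinclair} if for all $\zeta,\zeta'\in\cH$ and every sequence $z_n\in(N)_1$ tending weakly to $0$ we have
\[
\sup_{y\in(N)_1}\vert\langle z_n\zeta y,\zeta'\rangle\vert\to0,
\qquad
\sup_{y\in(N)_1}\vert\langle y\zeta z_n,\zeta'\rangle\vert\to0 .
\]
\end{dfn}

The coarse bimodule $L^2(N)\otimes L^2(N)$ is mixing, as one checks on elementary tensors. Direct sums and sub-bimodules of mixing bimodules are mixing. If $\cH$ is mixing and $Q$ is diffuse with unit $e$, then $e\cH e$ has no non-zero $Q$-central vector. The use of averaging together with mixing goes back to Popa \cite{PopaMalleable}.

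\subsection{Derivations and their semi-groups}
Let $\delta$ be a derivation from a weakly dense unital $\ast$-subalgebra of $N$ into a bimodule $\cH$, closable as an operator $L^2(N)\to\cH$. We call $\delta$ {\bf real} if $\cH$ has an anti-unitary involution $\zeta\mapsto\zeta^\ast$ with $(a\zeta b)^\ast=b^\ast\zeta^\ast a^\ast$ and $\delta(y^\ast)=\delta(y)^\ast$. This agrees with the definition in \cite{Peterson} once $\cH$ is replaced by the sub-bimodule generated by the range of $\delta$.

We denote the closure again by $\delta$ and set $\cD=N\cap\mathrm{Dom}(\delta)$. We use the following facts from \cite{Sauvageot}, \cite{DaviesLindsay}, see also \cite{Peterson}. The space $\cD$ is a $\ast$-algebra on which $\delta$ is a real derivation. The operators $\Phi_t=\exp(-t\delta^\ast\delta)$ restrict to normal trace preserving unital completely positive maps on $N$. By the spectral theorem $\Phi_t(N)\subseteq\cD$ for $t>0$, and
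\begin{equation}\label{Eqn=Spectral}
\Vert\delta(\Phi_t(z))\Vert\leq t^{-\frac12}\Vert z\Vert_2,\qquad
\Vert y-\Phi_t(y)\Vert_2\leq t^{\frac12}\Vert\delta(y)\Vert,\qquad z\in N,\ y\in\cD.
\end{equation}
The graph of $\delta$ is weakly closed. In particular we have the following.

\vspace{0.2cm}

\noindent{\bf (C)} If $y_n\in\cD$ converges weakly in $L^2(N)$ to $y\in N$, possibly only along $\omega$, and $\Vert\delta(y_n)\Vert\leq C$, then $y\in\cD$ and $\delta(y)=\lim_\omega\delta(y_n)$.

\begin{dfn}
A subalgebra $Q$ is {\bf $\delta$-rigid} if $\sup_{a\in(Q)_1}\Vert\Phi_t(a)-a\Vert_2\to0$ as $t\to0$.
\end{dfn}

Using resolvents in place of the semi-group gives the same notion \cite{Peterson}.

\section{Frames for rigid subalgebras}\label{Sect=Frames}

In this section we prove Theorem A.

\vspace{0.3cm}

\noindent{\bf Assumption.} Throughout Sections \ref{Sect=Frames} and \ref{Sect=Envelope}, $\delta$ is a closed real derivation from $N$ into a mixing bimodule $\cH$.

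\begin{dfn}
Let $Q$ be a subalgebra with unit $e$. A pair $(x,\xi)\in eN\times e\cH$ is a {\bf frame} for $Q$ if $x^\ast Qx\subseteq\cD$ and
\[
\delta(x^\ast ax)=\xi^\ast ax+x^\ast a\xi,\qquad a\in Q.
\]
\end{dfn}

\begin{example}
Let $Q_0\subseteq\cD$ be a unital subalgebra on which $\delta(a)=a\xi-\xi a$, where $\xi^\ast=-\xi$. For every $w\in\cU(N)$ the pair $(w,w\xi)$ is a frame for $wQ_0w^\ast$. So the first entry of a frame need not lie in $\cD$.
\end{example}

\subsection{Moving a rigid subalgebra into the domain}
Mixing has the following smoothing effect. Note that $y$ is not assumed to lie in $\cD$.

\begin{lem}\label{Lem=Smoothing}
Let $z_n,z_n'\in\cD$ be contractions with $\Vert\delta(z_n)\Vert,\Vert\delta(z_n')\Vert\leq C$, and suppose that $z_n\to0$ weakly. Then for every $y\in N$ the element $\Xi(y)=\lim_\omega z_nyz_n'$ lies in $\cD$ and $\Vert\delta(\Xi(y))\Vert\leq2C\Vert y\Vert$.
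\end{lem}
\begin{proof}
For $y\in\cD$ we have
\[
\delta(z_nyz_n')=\delta(z_n)yz_n'+z_n\delta(y)z_n'+z_ny\delta(z_n').
\]
The middle term is bounded and tends weakly to $0$ by mixing. The other two have norm at most $C\Vert y\Vert$. So (C) gives the claim.

For general $y$, Kaplansky's density theorem gives $y_k\in\cD$ with $\Vert y_k\Vert\leq\Vert y\Vert$ and $\Vert y_k-y\Vert_2\to0$. As $\Xi$ is contractive for $\Vert\cdot\Vert_2$, we may apply (C) again.
\end{proof}

\begin{prop}\label{Prop=Domain}
Let $Q$ be a diffuse $\delta$-rigid subalgebra with unit $e$ and let $\varepsilon>0$. There are a projection $p\in Q'\cap eNe$ and an element $x\in pN$ such that
\begin{enumerate}
\item $\Vert x\Vert\leq2$, $\Vert x-e\Vert_2\leq5\varepsilon$ and $E_{Q'}(xx^\ast)=p$;
\item $x^\ast Qx\subseteq\cD$ and $\sup_{a\in(Q)_1}\Vert\delta(x^\ast ax)\Vert<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
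Choose $t>0$ such that $\Phi=\Phi_t$ satisfies $\Vert\Phi(u)-u\Vert_2\leq\varepsilon$ for $u\in\cU(Q)$. Let $(\cK,\zeta)$ be the pointed bimodule of $\Phi$. Thus $\langle z\zeta b,\zeta\rangle=\tau(\Phi(z)b)$ and $\Vert z\zeta b\Vert\leq\Vert z\Vert\Vert b\Vert_2$ for $z,b\in N$. Take finitely supported probability measures $\mu_j$ on $\cU(Q)$ such that $\zeta_j=\sum_u\mu_j(u)u\zeta u^\ast$ converges in norm to a $Q$-central vector $\eta$. Set
\[
X_j(z)=\sum_u\mu_j(u)\,u\,\Phi(u^\ast z),\qquad z\in N.
\]
Then $\Vert X_j(z)\Vert\leq\Vert z\Vert$ and $\tau(X_j(z)b)=\langle z\zeta b,\zeta_j\rangle$. Hence there is a contraction $X\colon N\to eN$ with $\tau(X(z)b)=\langle z\zeta b,\eta\rangle$, and
\begin{equation}\label{Eqn=Uniform}
\sup_{z\in(N)_1}\Vert X_j(z)-X(z)\Vert_2\leq\Vert\zeta_j-\eta\Vert\to0.
\end{equation}
Put $x_0=X(1)$. Then $\Vert x_0\Vert\leq1$ and $\Vert x_0-e\Vert_2\leq\varepsilon$. For $a\in Q$, centrality of $\eta$ gives $\langle a\zeta b,\eta\rangle=\langle\zeta ba,\eta\rangle$, so that $X(a)=ax_0$.

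Let $a\in(Q)_1$ and $b\in Q'\cap eNe$, and let $v_n\in\cU(Q)$ tend weakly to $0$. For every $n$ we have
\[
x_0^\ast bax_0=X(v_n)^\ast\,b\,X(v_na).
\]
So by \eqref{Eqn=Uniform}, $x_0^\ast bax_0$ is the $\Vert\cdot\Vert_2$-limit as $j\to\infty$ of
\[
\lim_{n\to\omega}X_j(v_n)^\ast bX_j(v_na)
=\sum_{u,w}\mu_j(u)\mu_j(w)\lim_{n\to\omega}\Phi(v_n^\ast u)\,(u^\ast bw)\,\Phi(w^\ast v_na).
\]
As $\Phi$ is normal, $\Phi(v_n^\ast u)\to0$ weakly. By \eqref{Eqn=Spectral}, Lemma \ref{Lem=Smoothing} applies to every term with $C=t^{-1/2}$. Now (C) yields
\begin{equation}\label{Eqn=Bound}
x_0^\ast bax_0\in\cD,\qquad\Vert\delta(x_0^\ast bax_0)\Vert\leq2t^{-\frac12}\Vert b\Vert.
\end{equation}

It remains to normalize $x_0$. Let $k=E_{Q'}(x_0x_0^\ast)$, so that $0\leq k\leq e$ and $\Vert k-e\Vert_2\leq2\varepsilon$. Let $g(s)=s^{-1/2}1_{[1/2,1]}(s)$ and put
\[
p=1_{[1/2,1]}(k),\qquad x=g(k)x_0.
\]
On $[0,1]$ we have $\vert g(s)-1\vert\leq2(1-s)$. Hence $\Vert g(k)-e\Vert_2\leq4\varepsilon$, and (1) follows. Statement (2) is \eqref{Eqn=Bound} with $b=g(k)^2$.
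\end{proof}

\subsection{Construction of frames}
The map $a\mapsto\delta(x^\ast ax)$ is in general not a derivation. Averaging $xx^\ast$ to a projection restores enough of the Leibniz rule for a fixed point argument.

\begin{prop}\label{Prop=Frame}
Let $Q$ be a subalgebra with unit $e$, let $p\in Q'\cap eNe$ be a projection and let $x\in pN$ satisfy $E_{Q'}(xx^\ast)=p$. Suppose that $x^\ast Qx\subseteq\cD$ and that $d(a)=\delta(x^\ast ax)$ is a bounded map $Q\to\cH$. Then $(x,\xi)$ is a frame for $Q$ for some $\xi\in e\cH$.
\end{prop}
\begin{proof}
Choose finitely supported probability measures $\nu_j$ on $\cU(Q)$ such that
\[
h_j=\sum_u\nu_j(u)\,uxx^\ast u^\ast\to p
\]
in $\Vert\cdot\Vert_2$, hence strongly. Define bounded linear maps $L\colon Q\to\cH p$ and $R\colon Q\to p\cH$ by
\[
L(a)=\lim_{j\to\omega}\sum_u\nu_j(u)\,d(au)x^\ast u^\ast,\qquad
R(b)=\lim_{j\to\omega}\sum_u\nu_j(u)\,ux\,d(u^\ast b).
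\]
For $a,b\in Q$ the elements $x^\ast ah_jbx=\sum_u\nu_j(u)(x^\ast aux)(x^\ast u^\ast bx)$ converge to $x^\ast abx$. The Leibniz rule and (C) give
\begin{equation}\label{Eqn=LR}
d(ab)=L(a)bx+x^\ast aR(b).
\end{equation}

Let $v\in\cU(Q)$. Comparing \eqref{Eqn=LR} for $(a,b)$ and for $(av,v^\ast b)$ we find
\[
\big(L(a)-L(av)v^\ast\big)bx=x^\ast a\big(vR(v^\ast b)-R(b)\big).
\]
Take $a=u^\ast$, multiply on the left by $\nu_j(u)ux$, sum over $u$ and let $j\to\omega$. Since $h_j\to p$ strongly, we obtain
\begin{equation}\label{Eqn=Cocycle}
c(v)bx=vR(v^\ast b)-R(b),\qquad b\in Q,
\end{equation}
where
\[
c(v)=\lim_{j\to\omega}\sum_u\nu_j(u)\,ux\big(L(u^\ast)-L(u^\ast v)v^\ast\big)\in p\cH p.
\]
The vectors $c(v)$ are uniformly bounded. They are determined by \eqref{Eqn=Cocycle}: if $\zeta\in\cH p$ and $\zeta Qx=0$, then $\zeta h_j=0$ for all $j$ and so $\zeta=0$. Therefore \eqref{Eqn=Cocycle} implies
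\[
c(vw)=c(v)+vc(w)v^\ast,\qquad v,w\in\cU(Q).
\]
A bounded cocycle into a Hilbert space is a coboundary. So $c(v)=\zeta-v\zeta v^\ast$ for some $\zeta\in p\cH p$.

Taking $b=v$ in \eqref{Eqn=Cocycle} now gives
\[
R(v)=v\beta-\zeta vx,\qquad\text{where }\beta=R(e)+\zeta x.
\]
Put $\alpha=L(e)-x^\ast\zeta$. By \eqref{Eqn=LR} for the pair $(e,v)$ and by linearity,
\[
d(a)=\alpha ax+x^\ast a\beta,\qquad a\in Q.
\]
As $\delta$ is real, also $d(a)=d(a^\ast)^\ast=\beta^\ast ax+x^\ast a\alpha^\ast$. So we may take $\xi=\frac12e(\beta+\alpha^\ast)$.
\end{proof}

\begin{thm}\label{Thm=Frames}
A diffuse subalgebra $Q$ with unit $e$ is $\delta$-rigid if and only if it has frames $(x_n,\xi_n)$ with $\Vert x_n\Vert\leq2$ and $\Vert x_n-e\Vert_2\to0$.
\end{thm}
\begin{proof}
If $Q$ is $\delta$-rigid then Propositions \ref{Prop=Domain} and \ref{Prop=Frame} provide the frames. Conversely, for $a\in(Q)_1$ we have $\Vert a-x_n^\ast ax_n\Vert_2\leq3\Vert x_n-e\Vert_2$ and $\Vert\delta(x_n^\ast ax_n)\Vert\leq4\Vert\xi_n\Vert$. The operator $1-\Phi_t$ is a contraction on $L^2(N)$, so \eqref{Eqn=Spectral} gives
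\[
\Vert a-\Phi_t(a)\Vert_2\leq3\Vert x_n-e\Vert_2+4t^{\frac12}\Vert\xi_n\Vert.
\]
Choose first $n$ large and then $t$ small.
\end{proof}

\section{The rigid envelope}\label{Sect=Envelope}

In this section we prove Theorem B. We fix a diffuse $\delta$-rigid subalgebra $A$ with unit $e$, and we set $B=A'\cap eNe$.

\subsection{Comparison of frames}
For a pair $f=(x,\xi)\in eN\times e\cH$ let $s_f$ be the smallest projection in $B$ with $s_fx=x$. It is the supremum of the left supports of $ux$, $u\in\cU(A)$. So the span of $AxN$ is $\sigma$-weakly dense in $s_fN$. Since $e-s_f=(e-s_f)(e-x)$ we have
\begin{equation}\label{Eqn=Support}
\Vert e-s_f\Vert_2\leq\Vert e-x\Vert_2.
\end{equation}

\begin{dfn}
Let $f_i=(x_i,\xi_i)\in eN\times e\cH$ for $i=1,2$. We denote by $V(f_1,f_2)$ the set of $w\in eNe$ such that every $z=awa'$ with $a,a'\in A$ satisfies
\begin{equation}\label{Eqn=Parallel}
x_1^\ast zx_2\in\cD\qquad\text{and}\qquad\delta(x_1^\ast zx_2)=\xi_1^\ast zx_2+x_1^\ast z\xi_2.
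\end{equation}
\end{dfn}

The space $V(f_1,f_2)$ is an $A$-$A$ bimodule and $V(f_1,f_2)^\ast=V(f_2,f_1)$. It is $\sigma$-weakly closed, because the graph of $\delta$ is weakly closed and $\cH$ is normal. If $Q\supseteq A$ has unit $e$ and $f$ is a frame for $Q$, then $Q\subseteq V(f,f)$.

In the next lemma no relation between $f_2$ and $f_3$ is assumed.

\begin{lem}\label{Lem=Product}
For all $f_1,\ldots,f_4\in eN\times e\cH$ we have
\[
V(f_1,f_2)\,s_{f_2}s_{f_3}\,V(f_3,f_4)\subseteq V(f_1,f_4).
\]
\end{lem}
\begin{proof}
Write $f_i=(x_i,\xi_i)$ and take $w\in V(f_1,f_2)$, $w'\in V(f_3,f_4)$. For $y\in\cD$ and $a,a'\in A$ set
\[
z=ax_2yx_3^\ast a',\qquad
\gamma=a\big(\xi_2yx_3^\ast+x_2\delta(y)x_3^\ast+x_2y\xi_3^\ast\big)a'.
\]
For $u\in\cU(A)$ the element
\[
x_1^\ast w(uzu^\ast)w'x_4=(x_1^\ast wuax_2)\,y\,(x_3^\ast a'u^\ast w'x_4)
\]
is a product of three elements of $\cD$. By the Leibniz rule its image under $\delta$ is
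\[
\xi_1^\ast w(uzu^\ast)w'x_4+x_1^\ast w(u\gamma u^\ast)w'x_4+x_1^\ast w(uzu^\ast)w'\xi_4.
\]
The bimodule $e\cH e$ has no non-zero $A$-central vector. So by Section \ref{Sect=Average} there are convex combinations of the pairs $(uzu^\ast,u\gamma u^\ast)$ that converge to $(E_{A'}(z),0)$ in $L^2(N)\oplus\cH$. Their first entries are bounded in norm, hence converge $\ast$-strongly. As $\delta$ is closed, $wE_{A'}(z)w'$ satisfies \eqref{Eqn=Parallel} for the pairs $f_1,f_4$. We may replace $w$ by an element of $Aw$ and $w'$ by an element of $w'A$. Therefore
\[
wE_{A'}(z)w'\in V(f_1,f_4).
\]
The elements $z$ span a $\sigma$-weakly dense subspace of $s_{f_2}Ns_{f_3}$. Since $E_{A'}$ is normal and fixes $s_{f_2}s_{f_3}$, the lemma follows.
\end{proof}

\subsection{The largest rigid subalgebra}
Call a frame $f=(x,\xi)$ for $A$ {\bf reduced} if $s_f\xi=\xi$, and let $\cF_0$ be the set of reduced frames for $A$. If $f=(x,\xi)$ is any frame for $A$ then $(x,s_f\xi)\in\cF_0$. So by Theorem \ref{Thm=Frames} we may fix
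\begin{equation}\label{Eqn=Sequence}
f_n=(x_n,\xi_n)\in\cF_0,\qquad\Vert x_n\Vert\leq2,\qquad\Vert x_n-e\Vert_2\to0.
\end{equation}
For $f,f'\in\cF_0$ both sides of \eqref{Eqn=Parallel} depend only on $s_fzs_{f'}$. Hence for $w\in eNe$,
\begin{equation}\label{Eqn=Reduced}
w\in V(f,f')\quad\Longleftrightarrow\quad s_fws_{f'}\in V(f,f').
\end{equation}

\begin{thm}\label{Thm=Envelope}
The set
\[
P=\bigcap_{f,f'\in\cF_0}V(f,f')
\]
is a $\delta$-rigid subalgebra with unit $e$. It contains every $\delta$-rigid subalgebra $Q$ with $A\subseteq Q\subseteq eNe$.
\end{thm}
\begin{proof}
We start with the second statement. The algebra $Q$ is diffuse, since it contains $A$ unitally. By Theorem \ref{Thm=Frames} and \eqref{Eqn=Support} it has frames $g_n$ with $s_{g_n}\to e$ strongly. Let $w\in Q$ and $f,f'\in\cF_0$. We have
\[
e\in V(f,f),\qquad w\in V(g_n,g_n),\qquad e\in V(f',f').
\]
Two applications of Lemma \ref{Lem=Product} give $s_fs_{g_n}ws_{g_n}s_{f'}\in V(f,f')$. In the limit we get $s_fws_{f'}\in V(f,f')$. So $w\in P$ by \eqref{Eqn=Reduced}. In particular $A\subseteq P$.

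The space $P$ is self-adjoint and $\sigma$-weakly closed. Let $w,w'\in P$ and $f,f'\in\cF_0$. Then $w\in V(f,f_n)$ and $w'\in V(f_n,f')$, so $ws_{f_n}w'\in V(f,f')$ by Lemma \ref{Lem=Product}. Letting $n\to\infty$ shows that $ww'\in P$. Thus $P$ is a von Neumann algebra with unit $e$.

By the definition of $P$ each $f_n$ is a frame for $P$. So $P$ is $\delta$-rigid by Theorem \ref{Thm=Frames}.
\end{proof}

Following \cite{dSHHS} we call $P$ the {\bf rigid envelope} of $A$. It is also the rigid envelope of every subalgebra between $A$ and $P$.

\begin{rmk}\label{Rmk=Kernel}
Suppose that $A$ is unital and that $\delta$ vanishes on $A$. Then $(1,0)\in\cF_0$, so $\delta$ vanishes on $P$. As $\Phi_t$ fixes $\ker\delta$ pointwise, it follows that $P=N\cap\ker\delta$.
\end{rmk}

\subsection{The complement of the envelope}
We use the frames to modify $\delta$ into a derivation which vanishes exactly on $P$. Its polar part is then an intertwiner of bimodules. Compare \cite[Section 5]{CIW}, where a normalized derivation serves as an intertwiner modulo compact operators.

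\begin{thm}\label{Thm=Coarse}
Suppose that $A$ is unital. Then $L^2(N)\ominus L^2(P)$ is contained in $\cH$ as a $P$-$P$ bimodule.
\end{thm}
\begin{proof}
Let $\cF\subseteq N\oplus\cH$ be the linear span of the pairs
\[
\big(wxy,\;w\xi y+wx\delta(y)\big),\qquad w\in P,\ (x,\xi)\in\cF_0,\ y\in\cD.
\]
It is stable under left multiplication by $P$ and under $(x,\xi)\mapsto(xy,\xi y+x\delta(y))$ for $y\in\cD$. The definition of $P$ and the Leibniz rule give
\begin{equation}\label{Eqn=Metric}
x^\ast x'\in\cD,\qquad\delta(x^\ast x')=\xi^\ast x'+x^\ast\xi',\qquad(x,\xi),(x',\xi')\in\cF.
\end{equation}

\emph{The new derivation.} Let $\cB$ be the space of $z\in N$ for which there is a $\gamma\in\cH$ such that for all $(x,\xi),(x',\xi')\in\cF$,
\[
x^\ast zx'\in\cD,\qquad\delta(x^\ast zx')=\xi^\ast zx'+x^\ast\gamma x'+x^\ast z\xi'.
\]
By \eqref{Eqn=Sequence} the vector $\gamma$ is unique, and we write $\gamma=\partial(z)$. The kernel of $\partial$ is $P$. Since the graph of $\delta$ is weakly closed, a $\sigma$-weak limit $z$ of elements $z_n\in\cB$ with $\Vert\partial(z_n)\Vert\leq C$ lies in $\cB$ and has $\Vert\partial(z)\Vert\leq C$.

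Let $\cB_0$ be the span of the elements $xx'^\ast$ with $(x,\xi),(x',\xi')\in\cF$. It is dense in $L^2(N)$ because it contains $x_n\cD x_n^\ast$. By \eqref{Eqn=Metric} we have $\cB_0\subseteq\cB$ and
\[
\partial(xx'^\ast)=\xi x'^\ast+x\xi'^\ast.
\]
This formula, \eqref{Eqn=Metric} and the stability properties of $\cF$ show that $\cB_0$ is a $\ast$-algebra and a $P$-$P$ bimodule, and that $\partial$ is a real $P$-bimodular derivation on it.

\emph{Closability.} We use the truncation argument from the theory of Dirichlet forms. Let $z=z^\ast\in\cB_0$ and let $h$ be a real polynomial. Then $\partial(h(z))$ is obtained by applying to $\partial(z)$ the divided difference of $h$, evaluated at the left and right actions of $z$. So $\Vert\partial(h(z))\Vert\leq\Vert\partial(z)\Vert$ if $\vert h'\vert\leq1$ on $[-\Vert z\Vert,\Vert z\Vert]$. By uniform approximation, $h(z)\in\cB$ and the same bound holds for every $1$-Lipschitz function $h\colon\mathbb R\to\mathbb R$.

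Such functions act contractively on the self-adjoint part of $L^2(N)$. Hence if $h$ is also bounded and $z_n=z_n^\ast\in\cB_0$ converges to $z\in L^2(N)$ with $\partial(z_n)$ bounded, then
\begin{equation}\label{Eqn=LSC}
h(z)\in\cB,\qquad\Vert\partial(h(z))\Vert\leq\liminf_n\Vert\partial(z_n)\Vert.
\end{equation}
Suppose now that $z_n\in\cB_0$, $\Vert z_n\Vert_2\to0$ and $\partial(z_n)\to\gamma$. As $\partial$ is real we may assume that $z_n=z_n^\ast$. Fix $m$ and apply \eqref{Eqn=LSC} to the sequence $(z_m-z_n)_n$, with $h$ equal to the identity on the spectrum of $z_m$. This gives $\Vert\partial(z_m)\Vert\leq\Vert\partial(z_m)-\gamma\Vert$. Letting $m\to\infty$ we get $\gamma=0$.

\emph{The intertwiner.} Let $T$ be the closure of $\partial\vert_{\cB_0}$. Its kernel is self-adjoint. If $z=z^\ast\in\ker T$, then \eqref{Eqn=LSC} shows that all truncations of $z$ lie in $P$. So $\ker T\subseteq L^2(P)$. The operator $T$ intertwines the left and right actions of $\cU(P)$, and therefore so does the partial isometry in its polar decomposition. This partial isometry is isometric on $L^2(N)\ominus L^2(P)$.
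\end{proof}

The next corollary extends Peterson's theorem on normalizers \cite{Peterson}.

\begin{cor}
Suppose that $A$ is unital. If $u\in\cU(N)$ and $P\cap uPu^\ast$ is diffuse, then $u\in P$.
\end{cor}
\begin{proof}
Let $v_n\in\cU(P\cap uPu^\ast)$ tend weakly to $0$. The vector $\zeta=u-E_P(u)$ satisfies $v_n\zeta(u^\ast v_n^\ast u)=\zeta$, and $u^\ast v_n^\ast u\in P$. By Theorem \ref{Thm=Coarse} and mixing, $\zeta=0$.
\end{proof}

\section{Consequences for $L^2$-rigidity}\label{Sect=Rigidity}

We now specialize to coarse bimodules. All inclusions of tracial von Neumann algebras preserve the trace.

\begin{dfn}[\cite{Peterson}]\label{Dfn=Rigid}
An inclusion $Q\subseteq M$ is {\bf $L^2$-rigid} if $Q$ is $\delta$-rigid for every tracial $N\supseteq M$ and every closable real derivation $\delta$ from $N$ into a sub-bimodule of $(L^2(N)\otimes L^2(N))^{\oplus\infty}$. The algebra $M$ is $L^2$-rigid if $M\subseteq M$ is.
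\end{dfn}

\subsection{Joins and increasing unions}

\begin{proof}[Proof of Theorem C]
We may assume that $\vert I\vert\geq2$, so that every $Q_i$ is diffuse. Let $N$ and $\delta$ be as in Definition \ref{Dfn=Rigid}. The bimodule is mixing, so by Theorem \ref{Thm=Envelope} each $Q_i$ has a rigid envelope $P_i\subseteq N$. If $Q_i\cap Q_j$ is diffuse, then $P_i$ and $P_j$ both equal the rigid envelope of $Q_i\cap Q_j$. By connectedness all $P_i$ coincide. This common algebra is $\delta$-rigid and contains $\bigvee_iQ_i$.
\end{proof}

An algebra generated by an increasing sequence of $L^2$-rigid subalgebras of $M$ is called {\bf approximately $L^2$-rigid} in $M$, see \cite{dSHHS}.

\begin{prop}
Let $Q\subseteq M$ be approximately $L^2$-rigid. Then $Q$ has a central projection $z$ such that $Q(1-z)$ is amenable and $Qz\subseteq M$ is $L^2$-rigid. In particular, two approximately $L^2$-rigid subalgebras without amenable direct summand and with diffuse intersection generate an $L^2$-rigid subalgebra.
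\end{prop}
\begin{proof}
Let $Q=\bigvee_nQ_n$ with $Q_n$ increasing and $L^2$-rigid. Let $z_n$ be the central projection of $Q_n$ for which $Q_nz_n$ is diffuse and $Q_n(1-z_n)$ is a direct sum of matrix algebras. A diffuse algebra has no non-zero normal finite dimensional representation, so the $z_n$ increase. Their limit $z$ commutes with every $Q_n$ and is therefore central in $Q$. The algebra $Q(1-z)$ is generated by the increasing atomic algebras $Q_n(1-z)$, so it is amenable.

Let $N$ and $\delta$ be as in Definition \ref{Dfn=Rigid} and fix $m$ with $z_m\neq0$. For $n\geq m$ the algebra $z_mQ_nz_m$ is $\delta$-rigid and contains $Q_mz_m$ unitally. By Theorem \ref{Thm=Envelope} all these algebras lie in the rigid envelope of $Q_mz_m$. Hence $z_mQz_m$ is $\delta$-rigid. For $a\in(Qz)_1$ we have $\Vert a-z_maz_m\Vert_2\leq2\Vert z-z_m\Vert_2$, so $Qz$ is $\delta$-rigid as well. The last statement now follows from Theorem C.
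\end{proof}

\subsection{Bimodules that are coarse only over $M$}
Let us call $Q\subseteq M$ {\bf strongly $L^2$-rigid} if the condition of Definition \ref{Dfn=Rigid} holds for derivations into all $N$-$N$ bimodules which, as $M$-$M$ bimodules, are contained in a multiple of $L^2(M)\otimes L^2(M)$. This is the variant mentioned in the introduction.

\begin{prop}\label{Prop=Variant}
Let $\Gamma$ be a countable group without property (T). Then $M=L(\Gamma)$ is not strongly $L^2$-rigid.
\end{prop}
\begin{proof}
Let $b$ be an unbounded cocycle for an orthogonal representation of $\Gamma$. The Gaussian construction \cite{PetersonSinclair} gives a tracial $\widetilde M\supseteq M$ with a continuous trace preserving flow $(\alpha_s)_{s\in\mathbb R}$ such that
\[
\tau(\alpha_s(u_g)u_g^\ast)=\exp(-s^2\Vert b(g)\Vert^2),\qquad g\in\Gamma.
\]
Put $S=\widetilde M\,\overline{\otimes}\,M$ and $\theta_k=\alpha_{2^{-k}}\otimes\id$. Let $N$ be the algebra of bounded sequences $y=(y_k)_{k\geq0}$ in $S$, with trace $\sum_k2^{-k-1}\tau(y_k)$. We embed $M$ into $N$ by
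\[
\iota(a)=(a\otimes1,\,1\otimes a,\,1\otimes a,\ldots).
\]
For $k\geq1$ and $i\in\{0,1\}$ let $\cH_{k,i}=L^2(S)\oplus L^2(S)$, with
\[
y\cdot(\zeta,\eta)\cdot y'=\big(\theta_k^i(y_0)\zeta y_k',\;y_k\eta\,\theta_k^i(y_0')\big),\qquad(\zeta,\eta)^\ast=(\eta^\ast,\zeta^\ast).
\]
On each summand the left and right actions of $\iota(M)$ take place on different legs of $L^2(\widetilde M)\otimes L^2(M)$. So as an $M$-$M$ bimodule $\cH_{k,i}$ is contained in a multiple of the coarse bimodule. The map
\[
\delta_{k,i}(y)=\big(\theta_k^i(y_0)-y_k,\;\theta_k^i(y_0)-y_k\big)
\]
is a real derivation into $\cH_{k,i}$, and it is bounded on $L^2(N)$.

Consider those $y\in N$ for which $s\mapsto(\alpha_s\otimes\id)(y_0)$ is Lipschitz for $\Vert\cdot\Vert_2$ and $y_k=y_0$ for all large $k$. They form a weakly dense $\ast$-subalgebra, on which $\delta=\bigoplus_{k,i}\delta_{k,i}$ is defined. It is closable since each coordinate is bounded. On the domain of its closure,
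\begin{equation}\label{Eqn=Energy}
\sum_{k\geq1}\Vert\theta_k(y_0)-y_0\Vert_2^2
\leq2\sum_{k\geq1}\big(\Vert\theta_k(y_0)-y_k\Vert_2^2+\Vert y_0-y_k\Vert_2^2\big)=\Vert\delta(y)\Vert^2.
\end{equation}

Suppose that $\iota(M)$ is $\delta$-rigid. Choose $t>0$ such that $y^g=\Phi_t(\iota(u_g))$ satisfies $\Vert y^g-\iota(u_g)\Vert_2\leq\frac14$ for all $g\in\Gamma$. Then $\Vert y_0^g-u_g\otimes1\Vert_2\leq\frac{\sqrt2}4$. For fixed $k$ we have $\Vert\alpha_{2^{-k}}(u_g)-u_g\Vert_2\to\sqrt2$ as $\Vert b(g)\Vert\to\infty$. So for $y=y^g$ every term on the left of \eqref{Eqn=Energy} has lower limit at least $\frac12$. But $\Vert\delta(y^g)\Vert^2\leq t^{-1}$ by \eqref{Eqn=Spectral}, a contradiction.
\end{proof}

\subsection{Examples}
A subfactor with property (T) is $\delta$-rigid for every closable real derivation on every larger tracial algebra, whatever the bimodule \cite{PopaBetti}.

\begin{example}
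Let $\Gamma=SL_3(\mathbb Z)\ast_{\mathbb Z}SL_3(\mathbb Z)$. Then $L(\Gamma)$ is generated by two property (T) subfactors with diffuse intersection, and both are strongly $L^2$-rigid in $L(\Gamma)$. By Theorem C the algebra $L(\Gamma)$ is $L^2$-rigid. On the other hand $\Gamma$ acts on a tree without a fixed point, so by Proposition \ref{Prop=Variant} the algebra $L(\Gamma)$ is not strongly $L^2$-rigid. Thus Theorem C fails for the stronger notion.
\end{example}

\begin{example}
Let $M$ be generated by non-amenable II$_1$ subfactors $M_v$, indexed by the vertices of a connected graph with at least one edge. Suppose that $M_v$ and $M_w$ commute whenever $v$ and $w$ are adjacent. For such $v,w$ the factor $M_v\vee M_w\cong M_v\,\overline{\otimes}\,M_w$ is $L^2$-rigid by \cite{Peterson}. Theorem C, applied to the set of edges, shows that $M$ is $L^2$-rigid. This includes graph products, but no freeness is required.
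\end{example}

\begin{example}
Let $M=W^\ast(X_1,\ldots,X_n)$ with $n\geq2$, where the self-adjoint tuple $(X_1,\ldots,X_n)$ has finite free Fisher information. By \cite{Voiculescu} the law of $X_2$ has no atoms, and the free difference quotient $\partial_1$ is a closable real derivation into the coarse bimodule. Its closure vanishes on the diffuse algebra $W^\ast(X_2)$ but not on $X_1$. So $M$ is not $\partial_1$-rigid, by Remark \ref{Rmk=Kernel}. Consequently $M$ is not generated by any family as in Theorem C. In particular it is not generated by two property (T) subfactors with diffuse intersection, nor by a family as in the previous example. This extends the primeness results of \cite{DabrowskiIoana} for such algebras.
\end{example}

\begin{thebibliography}{dSHHS21}

\bibitem[BeCa22]{BelinschiCapitaine}
S. Belinschi, M. Capitaine,
\emph{Strong convergence of tensor products of independent G.U.E. matrices},
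arXiv:2205.07695.

\bibitem[BoCo23]{BordenaveCollins}
C. Bordenave, B. Collins,
\emph{Norm of matrix-valued polynomials in random unitaries and permutations},
arXiv:2304.05714.

\bibitem[CIW21]{CIW}
M. Caspers, Y. Isono, M. Wasilewski,
\emph{$L_2$-cohomology, derivations and quantum Markov semi-groups on $q$-Gaussian algebras},
Int. Math. Res. Not. {\bf 2021}, no. 9, 6405--6441.

\bibitem[Dab10]{Dabrowski}
Y. Dabrowski,
\emph{A non-commutative path space approach to stationary free stochastic differential equations},
arXiv:1006.4351.

\bibitem[DaIo16]{DabrowskiIoana}
Y. Dabrowski, A. Ioana,
\emph{Unbounded derivations, free dilations, and indecomposability results for II$_1$ factors},
Trans. Amer. Math. Soc. {\bf 368} (2016), 4525--4560.

\bibitem[DaLi92]{DaviesLindsay}
E.B. Davies, J.M. Lindsay,
\emph{Non-commutative symmetric Markov semigroups},
Math. Z. {\bf 210} (1992), 379--411.

\bibitem[dSHHS21]{dSHHS}
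R. de Santiago, B. Hayes, D. Hoff, T. Sinclair,
\emph{Maximal rigid subalgebras of deformations and $L^2$-cohomology},
Anal. PDE {\bf 14} (2021), 2269--2306.

\bibitem[Hay18]{Hayes}
B. Hayes,
\emph{1-bounded entropy and regularity problems in von Neumann algebras},
Int. Math. Res. Not. {\bf 2018}, no. 1, 57--137.

\bibitem[Hay22]{HayesPT}
B. Hayes,
\emph{A random matrix approach to the Peterson--Thom conjecture},
Indiana Univ. Math. J. {\bf 71} (2022), 1243--1297.

\bibitem[Jun07]{Jung}
K. Jung,
\emph{Strongly 1-bounded von Neumann algebras},
Geom. Funct. Anal. {\bf 17} (2007), 1180--1200.

\bibitem[Pet09]{Peterson}
J. Peterson,
\emph{$L^2$-rigidity in von Neumann algebras},
Invent. Math. {\bf 175} (2009), 417--433.

\bibitem[PeSi12]{PetersonSinclair}
J. Peterson, T. Sinclair,
\emph{On cocycle superrigidity for Gaussian actions},
Ergodic Theory Dynam. Systems {\bf 32} (2012), 249--272.

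\bibitem[PeTh11]{PetersonThom}
J. Peterson, A. Thom,
\emph{Group cocycles and the ring of affiliated operators},
Invent. Math. {\bf 185} (2011), 561--592.

\bibitem[Pop06a]{PopaBetti}
S. Popa,
\emph{On a class of type II$_1$ factors with Betti numbers invariants},
Ann. of Math. (2) {\bf 163} (2006), 809--899.

\bibitem[Pop06b]{PopaMalleable}
S. Popa,
\emph{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I},
Invent. Math. {\bf 165} (2006), 369--408.

\bibitem[Sau90]{Sauvageot}
J.-L. Sauvageot,
\emph{Quantum Dirichlet forms, differential calculus and semigroups},
Quantum probability and applications V, Lecture Notes in Math. 1442, Springer, 1990, 334--346.

\bibitem[Voi98]{Voiculescu}
D. Voiculescu,
\emph{The analogues of entropy and of Fisher's information measure in free probability theory. V. Noncommutative Hilbert transforms},
Invent. Math. {\bf 132} (1998), 189--227.

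\end{thebibliography}
\end{document}
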